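# The Exact Delay Margin of Neural Networks with Symmetric Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much delay a Hopfield or firing-rate network with symmetric weights can tolerate before it can oscillate. First, we construct one frequency-dependent weight that certifies stability for a whole interval of synaptic eigenvalues. Then, for every symmetric synaptic matrix, we give in closed form the critical delay below which all bounded solutions approach equilibrium, for all slope-restricted, possibly non-smooth, activations. The network may have many equilibria. This settles the global validity of the delay criterion proposed by Marcus and Westervelt in 1989. Their threshold, set by the smallest eigenvalue, is exact provided that a second threshold, set by the largest eigenvalue, is also respected. Without the second threshold the criterion fails. Finally, we compute the delay margin of a network that solves box-constrained quadratic programs.

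## I. Introduction

A Hopfield network with symmetric weights descends an energy, so its bounded trajectories approach equilibria [1]. This property underlies its use as a memory and as an optimizer. Real neurons and amplifiers respond with a delay, however, and a delay can make a symmetric network oscillate.

Marcus and Westervelt [2] asked how large the delay may be. Take the maximal slope of the activation and the relaxation time to be one, and define, for $k=1,2$,

$$
\tau_k(\lambda):=\frac{k\pi-\arccos(1/\lambda)}{\sqrt{\lambda^2-1}}\quad\text{if }\lambda>1,\qquad \tau_k(\lambda):=\infty\quad\text{otherwise.}
$$

Their linear-stability criterion predicts no sustained oscillation when the delay satisfies $\tau<\tau_1(-\lambda_{\min}(W))$, where $W$ is the synaptic matrix. At high gain this reads $\tau|\lambda_{\min}(W)|<\pi/2$. They supported the criterion by simulations and circuit experiments. To our knowledge, its validity for the nonlinear network has remained open.

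**Related literature.** Ye, Michel and Wang [3] proved convergence when $\tau\|W\|_2<1$. This is the best general bound we know that allows many equilibria; see [4] for a related bound for cellular networks. Most of the large literature on delayed networks gives sufficient conditions for a unique attracting equilibrium [5], which excludes associative memories. Computed delay bounds for a specific network appear in [6].

Without delay, Centorrino, Gokhale, Davydov, Russo and Bullo [7], building on [8], obtained sharp Euclidean contraction rates for symmetric weights; see [9] for later developments. Their key idea is to solve one scalar problem for all eigenvalues of $W$ and to lift the solution through the spectral theorem. The result is a certificate valid for all activation slopes, whose worst case is the linear network. We follow this idea, replacing their static weight by a weight that depends on frequency.

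Our weights belong to the multiplier class of O'Shea, Zames and Falb [10], [11], extended to gradient nonlinearities in [12]. The use of frequency inequalities for systems with many equilibria is also classical [13]. What is new here is a multiplier that loses nothing.

**Contributions.** We prove that the exact delay margin is

$$
\tau^\star(W):=\min\{\tau_1(-\lambda_{\min}(W)),\ \tau_2(\lambda_{\max}(W))\}.\tag{1}
$$

Specifically:

1. For $\tau<\tau^\star(W)$, every bounded solution approaches equilibrium, in both models and for all slope-restricted activations. At high gain, this enlarges the range $\tau\operatorname{spec}(W)\subset(-1,1)$ of [3] to $(-\pi/2,3\pi/2)$.
2. The margin is sharp for every symmetric $W$, and not only in the worst case over $W$.
3. A positive semidefinite network can have an attracting periodic orbit. Thus no criterion based on $\lambda_{\min}(W)$ alone that allows all delays when $W\succeq0$, such as that of [2], holds in general.

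## II. Mathematical Preliminaries

We write $|\cdot|$ for the Euclidean norm, $\mathbf 1$ for the all-ones vector, and $1_I$ for the indicator of a set $I$. The function $\operatorname{sat}$ clips each coordinate to $[-1,1]$.

### A. Delayed Hopfield and firing-rate networks

For $\tau>0$ and $u\in\mathbb R^n$, the delayed Hopfield network (HNN) and firing-rate network (FNN) are

$$\dot x(t)=-x(t)+W\Phi(x(t-\tau))+u,\tag{2}$$

$$\dot x(t)=-x(t)+\Phi(Wx(t-\tau)+u),\tag{3}$$

with continuous initial functions on $[-\tau,0]$.

**Assumption 1** (Symmetric weights). $W=W^\top$.

**Assumption 2** (Slope-restricted activation). $\Phi=\nabla\Psi$, where $\Psi$ is convex and $\Phi$ is $1$-Lipschitz.

Assumption 2 covers diagonal activations with slopes in $[0,1]$, such as tanh and ReLU, and also softmax and proximal maps. If $\Phi$ is bounded, then all solutions are bounded.

**Definition 1.** A network is *quasi-convergent* if, along every bounded solution, $\dot x(t)\to0$ and every limit point of $x(t)$ is an equilibrium.

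The set of limit points is connected. Hence, when the equilibria are isolated, each bounded solution converges to one of them. For (2) with $\Phi\in C^1$, this is the case for almost every $u$, by Sard's theorem.

### B. Critical frequencies

For $k\ge1$, let $\theta_k>0$ solve $\theta+\arctan(\theta/\tau)=k\pi$. Set $z_k:=\theta_k^2$ and $\rho_k:=\sqrt{\tau^2+z_k}$. Then $\theta_k\in((k-\tfrac12)\pi,k\pi)$, $\theta_k$ increases with $\tau$, and

$$\tau+i\theta_k=(-1)^k\rho_ke^{-i\theta_k},\qquad \theta_k\cot\theta_k=-\tau.\tag{4}$$

The ratio $\theta_k/\tau$ decreases from $\infty$ to $0$ as $\tau$ grows, and $\rho_k/\tau=\lambda$ exactly when $\tau=\tau_k(\lambda)$. Therefore

$$\tau<\tau^\star(W)\iff \tau\operatorname{spec}(W)\subset(-\rho_1,\rho_2).\tag{5}$$

### C. Multipliers

**Definition 2.** A *multiplier* is a function

$$M(s)=-qs-c_1\frac{s}{b-s}+c_2\frac{s}{\ell+s},\qquad q\in\mathbb R,\quad c_1,c_2,b,\ell>0.$$

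The operator with transfer function $M(-s)$ is

$$(\mathsf My)(t):=q\dot y(t)+\int_0^\infty\Big[c_1be^{-br}\big(y(t)-y(t-r)\big)+c_2\ell e^{-\ell r}\big(y(t)-y(t+r)\big)\Big]dr.$$

Note that $M(0)=0$ and $\operatorname{Re}M(i\theta)\ge c_2\theta^2/(\ell^2+\theta^2)$. The next lemma is a form of the inequality in [11], [12].

**Lemma 1.** Let $\Phi$ satisfy Assumption 2. Let $x:\mathbb R\to\mathbb R^n$ be Lipschitz and equal to a single constant outside a bounded interval, and let $y=\Phi(x)$. Then $\int_{\mathbb R}(x-y)^\top\mathsf My\,dt\ge0$.

*Proof.* By [14, Theorem 2.1.5],

$$\Psi(x)\ge\Psi(x')+\Phi(x')^\top(x-x')+\tfrac12|\Phi(x)-\Phi(x')|^2.$$

With $H(x):=x^\top\Phi(x)-\Psi(x)-\frac12|\Phi(x)|^2$, this is

$$H(x)-H(x')\le(x-\Phi(x))^\top(\Phi(x)-\Phi(x')).$$

Evaluate at $x(t)$ and $x(t-r)$ and integrate. We get $\int(x-y)^\top(y(t)-y(t-r))\,dt\ge0$ for every real $r$. Dividing by $r$ and letting $r\to0$ from both sides gives $\int(x-y)^\top\dot y\,dt=0$. The claim follows. ∎

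## III. Main Results

We first state an algebraic result on symmetric matrices, and then apply it to the networks. Throughout, $G(s):=e^{-s}/(\tau+s)$.

### A. A common multiplier for symmetric matrices

**Theorem 2** (Lossless multiplier). For every $\tau>0$ there is a multiplier $M$ such that

$$\operatorname{Re}\big[M(i\theta)(1-\lambda G(i\theta))\big]\ge0\qquad\text{for all }\theta\in\mathbb R,\ \lambda\in[-\rho_1,\rho_2].\tag{6}$$

The proof is in Section IV. By (4), $1-\lambda G$ vanishes at $i\theta_1$ when $\lambda=-\rho_1$, and at $i\theta_2$ when $\lambda=\rho_2$. So the inequality has no slack at either end.

**Corollary 3.** If $W=W^\top$ and $\tau<\tau^\star(W)$, there is $\varepsilon>0$ such that, for all $\theta\in\mathbb R$ and $v\in\mathbb C^n$,

$$\operatorname{Re}\big[M(i\theta)\,v^*(I-\tau G(i\theta)W)v\big]\ge\varepsilon\,\frac{\theta^2}{\ell^2+\theta^2}|v|^2.$$

*Proof.* By (5), there is $\epsilon\in(0,1)$ such that each eigenvalue of $\tau W$ equals $(1-\epsilon)\lambda$ for some $\lambda\in[-\rho_1,\rho_2]$. By (6), $\operatorname{Re}[M(1-(1-\epsilon)\lambda G)]\ge\epsilon\operatorname{Re}M$. Expand $v$ in an orthonormal eigenbasis of $W$. ∎

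### B. Convergence of delayed networks

**Theorem 4** (Convergence of the HNN). Under Assumptions 1 and 2, if $\tau<\tau^\star(W)$, then (2) is quasi-convergent.

*Proof.* Measure time in units of $\tau$, so that $\dot x=\tau(-x+Wy(t-1)+u)$ with $y=\Phi(x)$. Let $x$ be a bounded solution. Then $x$ and $y$ are Lipschitz on $[0,\infty)$. Below, $C$ denotes constants independent of $T$.

For $T>0$, let $x_T$ equal $x$ on $[0,T]$, return linearly to $x(0)$ on $[T,T+1]$, and equal $x(0)$ elsewhere. Put $y_T:=\Phi(x_T)$ and $\tilde y:=y_T-y(0)$, which has compact support. The kernel $g(t):=\tau e^{-\tau(t-1)}1_{[1,\infty)}(t)$ has integral one and transform $\tau G$. Write

$$x_T-y_T=(W\,g*\tilde y-\tilde y)+\big((W-I)y(0)+u\big)+e_T.$$

The remainder satisfies $|e_T|\le C$ on $\mathbb R$. By variation of constants, $|e_T(t)|\le Ce^{-\tau t}$ on $[0,T]$. Moreover,

$$|\mathsf M\tilde y(t)|\le Ce^{-\min(b,\ell)\operatorname{dist}(t,[0,T+1])}.$$

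Hence $|\int e_T^\top\mathsf M\tilde y|\le C$. Also $\int\mathsf M\tilde y=0$, because $M(0)=0$. Lemma 1 now gives

$$\int_{\mathbb R}(\tilde y-W\,g*\tilde y)^\top\mathsf M\tilde y\,dt\le C.$$

By Plancherel's theorem and Corollary 3, the output of the causal filter $s/(\ell+s)$ applied to $\tilde y$ has $L^2$ norm at most $C$. On $[0,T]$ this output is

$$\eta(t):=\int_0^te^{-\ell(t-r)}\dot y(r)\,dr.$$

Thus $\eta\in L^2(0,\infty)$. Since $\eta$ is Lipschitz, $\eta(t)\to0$.

From $\dot y=\dot\eta+\ell\eta$ we obtain $y(t)-y(t-r)\to0$ for each $r$. By dominated convergence, $x-Wy-u\to0$. Consequently $\dot x\to0$, and every limit point is an equilibrium. ∎

**Corollary 5** (Convergence of the FNN). Under the same assumptions, (3) is quasi-convergent.

*Proof.* If $x$ is a bounded solution of (3), then $v(t):=Wx(t-\tau)+u$ is a bounded solution of (2) for $t\ge\tau$. Thus $\dot v\to0$. The equation $\dot x=-x+\Phi(v)$ then gives $x-\Phi(v)\to0$ and $\dot x\to0$. Hence $x-\Phi(Wx+u)\to0$. ∎

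**Theorem 6** (Exact delay margin). For every symmetric $W$ and every $\tau>0$, the following are equivalent:

1. $\tau<\tau^\star(W)$;
2. the HNN is quasi-convergent for every $u$ and every $\Phi$ satisfying Assumption 2;
3. the FNN is quasi-convergent for every $u$ and every such $\Phi$.

If $\tau\ge\tau^\star(W)$, both networks have a nonconstant periodic solution for $u=0$ and $\Phi=d\operatorname{sat}$, with some $d\in(0,1]$.

*Proof.* It remains to prove the last claim. By (5), there are an eigenpair $(\lambda,v)$ of $W$, an index $k\in\{1,2\}$ and $d\in(0,1]$ with $d\tau\lambda=(-1)^k\rho_k$. For small $v$ the saturation is inactive, and (4) shows that $v\cos(\theta_kt/\tau)$ solves both (2) and (3). ∎

In particular, the threshold of [2] is the exact margin whenever $\lambda_{\max}(W)\le-\lambda_{\min}(W)$.

One might hope that positive eigenvalues create only unstable oscillations, which would never be observed. The next result rules this out. Phase-locked oscillations in three-neuron rings were studied in [15].

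**Proposition 7** (An attracting oscillation with $W\succeq0$). Let $W=5(3I_3-\mathbf 1\mathbf 1^\top)$, $\Phi=\operatorname{sat}$ and $u=0$. For all sufficiently large $\tau$, the HNN has a nonconstant periodic orbit that attracts an open set of initial functions.

Here $\lambda_{\min}(W)=0$, so $\tau_1(-\lambda_{\min}(W))=\infty$.

## IV. Proofs and Additional Results

We use the notation

$$A:=1+\tau,\qquad z:=\theta^2,\qquad T_r:=\arctan(\theta/r),\qquad p:=z_1/A,\qquad \delta_*:=\frac{A(\rho_2-\tau)}{1+(A+1)\rho_2}.$$

Inequality (6) depends only on the phase of $M$. We construct a multiplier whose phase equals a reference phase at $\theta_1$ and $\theta_2$, and then trap it between admissible phases at all other frequencies.

### A. Construction of the multiplier

Choose $b$ and $\ell$ from the following table, where $m:=\tau A$.

| Case | $b$ | $\ell$ | $X(z)$ |
|---|---|---|---|
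| I: $\tau\le1$ | $\tau$ | $7$ | $\dfrac{7-A}{z+7A}$ |
| II: $1<\tau<3$ | $1$ | $7$ | $\dfrac{5z+6m-7}{z^2+(m+13)z+7m}$ |
| III: $\tau\ge3$ | $4/\tau$ | $A$ | $\dfrac{\tau-4/\tau}{z+4}$ |

In all cases $b\le\tau<A\le\ell$. The addition formula for the tangent gives

$$\arctan(\theta X(z))=T_b-T_\tau+T_A-T_\ell.\tag{7}$$

Moreover, $X(z)=\sum_j\gamma_j/(z+\nu_j)$ with $\gamma_j,\nu_j>0$. In Case II this holds because $2<m<12$: the denominator is positive at $0$, and equals $\frac6{25}(m-2)(m-42)<0$ at the negative zero of the numerator.

Let $\Lambda(z)=\kappa_0+\kappa_1z$ be the chord of $zX(z)$ through $z_1$ and $z_2$. With $P_j:=(z_1+\nu_j)(z_2+\nu_j)$,

$$\kappa_0=\sum_j\frac{\gamma_jz_1z_2}{P_j},\qquad \kappa_1=\sum_j\frac{\gamma_j\nu_j}{P_j},\qquad \Lambda-zX=(z-z_1)(z-z_2)\sum_j\frac{\gamma_j\nu_j}{P_j(z+\nu_j)}.\tag{8}$$

Define

$$M(s):=\frac{-s\,(\kappa_0+s-\kappa_1s^2)}{(b-s)(\ell+s)},\qquad \delta(z):=\frac{\Lambda-zX}{1+\Lambda X}.\tag{9}$$

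By (8), $\delta$ has the sign of $(z-z_1)(z-z_2)$. The following estimates are proved in the Appendix.

**Lemma 8** (Estimates on the chord). For every $\tau>0$:

1. $b\le p<\ell$, $\ \kappa_1b<1$ and $\kappa_0<\ell$;
2. $\delta(z)\ge\delta_*(1-3z/4)$ for $0\le z\le4/3$;
3. $\delta(z)\le(z-z_2)/\rho_2$ for $z\ge z_2$.

Partial fractions put (9) in the form of Definition 2, with

$$q=\kappa_1,\qquad c_1=\frac{\kappa_0+b-\kappa_1b^2}{b+\ell},\qquad c_2=\frac{\ell-\kappa_0+\kappa_1\ell^2}{b+\ell}.$$

Both $c_1$ and $c_2$ are positive by Lemma 8(1), so $M$ is a multiplier.

### B. Admissible phases

Fix $\theta>0$, and put $\rho:=\sqrt{\tau^2+z}$ and $\chi:=\arg M(i\theta)+\pi/2-T_\tau$. Then

$$\operatorname{Re}[M(1-\lambda G)]=\frac{|M|}{\rho}E_\lambda(\chi),\qquad E_\lambda(\chi):=\theta\cos\chi+\tau\sin\chi+\lambda\sin(\theta-\chi).$$

Call a phase $\chi$ *admissible for $\lambda$* if $E_\lambda(\chi)\ge0$. Since $E_\lambda$ is a sinusoid in $\chi$, every phase between two admissible phases less than $\pi$ apart is admissible.

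The reference phase is $\chi_0:=\pi/2-T_A$. Set

$$S:=\frac{\sin\theta}{\theta},\qquad f_1:=A\cos\theta-\theta\sin\theta,\qquad f_2:=AS+\cos\theta.$$

For real $\delta'$, the phase $\chi_0-\arctan(\delta'/\theta)$ is the argument of $(\theta+iA)(\theta-i\delta')$. Substituting, we find that it is admissible for $\lambda$ if and only if

$$\tau A+z-\lambda f_1+\delta'(1+\lambda f_2)\ge0.\tag{10}$$

**Lemma 9** (Comparison phases).

1. If $z\le4/3$, then $\bar\chi:=\chi_0-\arctan(\delta_*(1-3z/4)/\theta)$ is admissible for $\rho_2$.
2. $\chi_0$ is always admissible for $-\rho_1$. It is admissible for $\rho_2$ if $z\ge4/3$.
3. If $\theta\le2\pi$, then $T_p$ is admissible for $-\rho_1$.

*Proof.* (1) Put $Y:=A(\rho_2-\tau)$. Taylor's inequalities give

$$f_1\le A-\tfrac{A+2}2z+\tfrac{A+4}{24}z^2,\qquad 1+\rho_2f_2\ge(1+(A+1)\rho_2)(1-z/3).$$

So the left side of (10) is at least $zB(z)$, where

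$$B(z):=1+\tfrac{A+2}2\rho_2-\tfrac{13}{12}Y+z\left(\tfrac Y4-\tfrac{A+4}{24}\rho_2\right).$$

The inequality $B(0)\ge0$ is equivalent to $\rho_2(7\tau-5)\le12+13\tau A$. It holds because $\rho_2<\tau+7$ and $6\tau^2-31\tau+47>0$. It implies $\frac34Y\le\frac9{13}+\frac9{26}(A+2)\rho_2$, and therefore

$$B(4/3)=1+\tfrac{4A+7}9\rho_2-\tfrac34Y\ge0.$$

Since $B$ is affine, the claim follows.

(2) By (10), $\chi_0$ is admissible for $\lambda$ exactly when $\lambda h\le1$, where $h:=f_1/(\tau A+z)$. We compute

$$h'(\theta)=-\frac{(A^2+A+z)(\tau\sin\theta+\theta\cos\theta)}{(\tau A+z)^2}.$$

Thus $h$ decreases on $(0,\theta_1)$, and its positive critical points are the $\theta_k$. By (4), $h(\theta_k)=(-1)^k/\rho_k$. As $\rho_k$ increases with $k$, we get $h\ge-1/\rho_1$ everywhere and $h\le1/\rho_2$ on $[\theta_1,\infty)$. Part (1) gives $h\le1/\rho_2$ at $z=4/3$, and monotonicity extends this up to $\theta_1$.

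(3) The quantity $E_{-\rho_1}(T_p)$ has the sign of $p+\tau+\rho_1\psi(\theta)$, where $\psi:=\cos\theta-pS$. By (4) it vanishes at $\theta_1$. On $(0,\pi)$,

$$\psi'=\sin\theta\left(p\,\frac{1-\theta\cot\theta}{z}-1\right),\qquad \frac{1-\theta\cot\theta}{z}=\sum_{k\ge1}\frac2{k^2\pi^2-z}.\tag{11}$$

The series is increasing and equals $1/p$ at $\theta_1$. So $\theta_1$ minimizes $\psi$ on $(0,\pi]$. On $[\pi,2\pi]$ we have $\psi\ge-1=\psi(\pi)$. ∎

*Proof of Theorem 2.* By conjugation, and since (6) is affine in $\lambda$, it suffices to consider $\theta>0$ and $\lambda\in\{-\rho_1,\rho_2\}$. From (7) and (9),

$$\chi=\chi_0-\Delta,\qquad \Delta:=\arctan(\Lambda/\theta)-\arctan(\theta X)=\arctan(\delta/\theta).$$

We first compare $\chi$ with $T_p$. Factor $\kappa_0+s-\kappa_1s^2=\kappa_1(b_1+s)(b_2-s)$, with $0<b_1<b_2$. Then $\chi=T_b-T_\tau+T_{b_1}-T_{b_2}-T_\ell$. Since $T_a=\int_a^\infty\theta\,(z+r^2)^{-1}dr$ for $a>0$,

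$$\frac{\chi-T_p}{\theta}=\int_0^\infty\frac{\mathsf k(r)}{z+r^2}\,dr,\qquad \mathsf k:=1_{[b,\tau]}+1_{[b_1,b_2]}-1_{[\ell,\infty)}-1_{[p,\infty)}.$$

Let $r_0:=\max(\tau,p)$. By Lemma 8(1), $\mathsf k\ge0$ below $r_0$ and $\mathsf k\le0$ above $r_0$. Hence $(z+r_0^2)(\chi-T_p)/\theta$ is nonincreasing in $z$, its derivative being

$$\int_0^\infty\frac{\mathsf k(r)(r^2-r_0^2)}{(z+r^2)^2}\,dr\le0.$$

At $\theta_1$ we have $\chi=\chi_0=T_p$. Therefore $\chi\ge T_p$ for $\theta\le\theta_1$, and $\chi\le T_p$ for $\theta\ge\theta_1$. We now distinguish three ranges.

*Range $\theta\le\theta_1$.* Here $0<T_p\le\chi\le\chi_0$, so $\chi$ is admissible for $-\rho_1$ by Lemma 9(2,3). The phase $0$ is admissible for $\rho_2$, because $\sin\theta>0$. If $z\ge4/3$, so is $\chi_0$. If $z\le4/3$, so is $\bar\chi$, and $\chi\le\bar\chi$ by Lemma 8(2). In both cases $\chi$ is admissible for $\rho_2$.

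*Range $\theta_1\le\theta\le\theta_2$.* Here $\chi_0\le\chi\le T_p<\pi/2$, so $\chi$ is admissible for $-\rho_1$. For $\rho_2$, the phase $\chi_0$ is admissible, and $E_{\rho_2}(\pi/2)=\rho_2(\cos\theta_2-\cos\theta)\ge0$. So $\chi$ is admissible for $\rho_2$.

*Range $\theta\ge\theta_2$.* By Lemma 8(3), $0\le\tan\Delta\le\sqrt{z-z_2}/\rho_2$, that is, $\rho\cos\Delta\ge\rho_2$. The phase $\chi_-:=\pi/2-T_\tau-\Delta$ satisfies

$$E_\lambda(\chi_-)\ge\rho\cos\Delta-|\lambda|\ge0$$

for both values of $\lambda$. Finally, $\chi_-\le\chi\le\chi_0<\chi_-+\pi$, and Lemma 9(2) applies. ∎

### C. Proof of Proposition 7

Let $e_1,e_2,e_3$ be the unit vectors. Define $d_1=e_2$, $d_2=-e_1$, $d_3=e_3$ and $d_{k+3}=-d_k$. Let $\sigma_0=(1,-1,-1)^\top$ and $\sigma_k=\sigma_{k-1}+2d_k$. Then

$$d_k^\top Wd_j=10\cos\tfrac{(k-j)\pi}3,\qquad d_k^\top W\sigma_k=10=-d_k^\top W\sigma_{k-1}.$$

The entries of $W\sigma_k$ have the signs of $\sigma_k$ and modulus at least $10$.

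*Step 1: the switching recursion.* Suppose $y=\operatorname{sat}(x)$ moves from $\sigma_{k-1}$ to $\sigma_k$ along $d_k$ during an interval $I_k$, and is constant between these intervals. Put $F_k:=\frac12\int_{I_k}e^t\,d(d_k^\top y)$. While $t-\tau$ lies between $I_k$ and $I_{k+1}$, equation (2) gives

$$x(t)=W\sigma_k-e^{\tau-t}Z_k,\qquad Z_k=Z_{k-1}+2F_kWd_k.\tag{12}$$

With $K_k:=d_k^\top Z_k$, we have $d_k^\top x=10-e^{\tau-t}K_k$. This coordinate crosses $[-1,1]$ during

$$I_{k+6}=\tau+\big[\log\tfrac{K_k}{11},\ \log\tfrac{K_k}9\big],\qquad\text{and}\qquad F_{k+6}=\tfrac w2e^\tau K_k,\quad w:=\log\tfrac{11}9.\tag{13}$$

We have $d_k-d_{k-1}+d_{k-2}=(-1)^{k+1}\mathbf 1$, and $\mathbf 1^\top Z_k$ does not depend on $k$. So, for some constant $c$,

$$F_{k+6}-F_{k+5}+F_{k+4}=\beta(2F_k-F_{k-1})+(-1)^kc,\qquad \beta:=5we^\tau.\tag{14}$$

The characteristic equation is $\xi^5(\xi^2-\xi+1)=\beta(2\xi-1)$. As $\tau\to\infty$, one root tends to $1/2$. The other six are $(2\beta)^{1/6}e^{i\pi j/3}+\frac1{12}+o(1)$, for $j=0,\dots,5$. Thus, for large $\tau$, there is a large positive root $\xi$ that is simple and strictly dominant.

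*Step 2: a periodic solution.* Take $F_k=\xi^k$ and $Z_k=2\sum_{j\le k}\xi^jWd_j$. These satisfy (12)–(14), with $K_k=20\xi^k(1+O(1/\xi))$. Let $y$ switch on the intervals (13) with the profiles above, and let $x$ be the bounded solution of $\dot x=-x+Wy(t-\tau)$. We check that $\operatorname{sat}(x)=y$.

The interval $I_k$ contains $k\log\xi$ and has length $w<0.21$. Also,

$$I_{k+6}-\tau=k\log\xi+[\log\tfrac{20}{11},\log\tfrac{20}9]+o(1).$$

This lies strictly between $I_k$ and $I_{k+1}$, so (12) applies on $I_{k+6}$.

It remains to see that $d_k^\top x<-1$ between $I_{k+3}$ and $I_{k+6}$. Until $I_k+\tau$ begins, this coordinate has input at most $-10$, so it stays below $-1$. By (12) it has then reached $-10+o(1)$. During $I_k+\tau$ it rises by at most $20w+o(1)<5$. Afterwards (12) keeps it below $-1$ until $I_{k+6}$. Hence $x$ solves (2), with period $6\log\xi$.

*Step 3: attraction.* Choose an initial window whose endpoints lie outside the switching intervals, and perturb the initial function slightly. The initial $Z_k$ and $F_k$ change continuously, the latter by integration by parts. Since $\xi$ is simple and dominant in (14), the quantities $\xi^{-k}F_k$ and $\xi^{-k}Z_k$ change by an amount that is small uniformly in $k$.

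The inequalities in Step 2 are strict and the crossings are transversal. By induction, the same switching pattern persists forever. Finally, $\xi^{-k}F_k$ converges to a positive constant. By (12) and (13), the solution converges to a time shift of the periodic one. ∎

## V. Solving quadratic optimization problems with delayed feedback

Given $Q=Q^\top\succ0$, consider minimizing $\frac12x^\top Qx-u^\top x$ over a bounded box $\mathcal B$. Let $\Pi_{\mathcal B}$ be the projection onto $\mathcal B$. The solver of [7], with delayed feedback, is

$$\dot x(t)=-x(t)+\Pi_{\mathcal B}\big((I-Q)x(t-\tau)+u\big).\tag{15}$$

Its only equilibrium is the minimizer $x^*$ [7, Section V].

**Corollary 10.** If $\tau<\tau_1(\lambda_{\max}(Q)-1)$, every solution of (15) converges to $x^*$. Otherwise, if $x^*$ lies in the interior of $\mathcal B$, it is not asymptotically stable.

*Proof.* For $W=I-Q$ we have $\lambda_{\max}(W)<1$, so $\tau^\star(W)=\tau_1(\lambda_{\max}(Q)-1)$. All solutions are bounded, and Corollary 5 gives the first claim.

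Near an interior minimizer, (15) is linear and splits into equations $\dot v=-v+\lambda v(t-\tau)$, with $\lambda\in\operatorname{spec}(W)$. By Hayes' theorem [16], such an equation is asymptotically stable if and only if $-\rho_1<\tau\lambda<\tau$. This gives the second claim. ∎

## VI. Conclusion

We found the exact delay margin (1) of Hopfield and firing-rate networks with symmetric weights. Below it, no slope-restricted activation can sustain an oscillation, however many equilibria the network has. At or above it, a saturating activation already does. The Marcus–Westervelt threshold is therefore globally valid once the largest eigenvalue is also controlled, and it can fail otherwise.

Our results assume a common delay and a common dissipation rate. They give convergence to a single point when the equilibria are isolated. Heterogeneous delays and non-isolated equilibria are left for future work.

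## Appendix: Proof of Lemma 8

*Bounds on the frequencies.* We always have $z_2\in(22.2,4\pi^2)$. At $\tau=1$, $z_1>4$ and $24<z_2<25$. At $\tau=3$, $z_2<27.5$.

By (4) and (11), $A/z_1=\sum_k2/(k^2\pi^2-z_1)\ge1/3$. The function $\sum_k2(\pi^2-z)/(k^2\pi^2-z)$ decreases on $(0,\pi^2)$ and equals $3$ at $z=\pi^2/4$. Hence $A(\pi^2-z_1)\le3z_1$, and

$$\frac{\pi^2}{A+3}\le p\le3.\tag{16}$$

In Case III this gives $z_1>5.6$.

*Part (1).* In Cases I and II, $b\le1<\pi^2/7$. In Case III, $4/\tau\le\pi^2/(\tau+4)$. With (16), this proves $b\le p<\ell$. By (8), $\kappa_0\le\sum_j\gamma_j<\ell$.

In Cases I and II, $\sum_j\gamma_j\le6$ and $\nu_j/P_j\le(\theta_1+\theta_2)^{-2}\le(2\pi)^{-2}$, so $\kappa_1<0.152$. In Case III, put $\gamma:=\tau-4/\tau$. Then

$$\kappa_1=\frac{4\gamma}{(z_1+4)(z_2+4)}\le\frac{\tau}{62}.$$

In all cases $\kappa_1b<1$.

*Part (2).* The expression $(\Lambda-zX)/(1+\Lambda X)$ increases with $\Lambda$ and decreases with $X$. With $X_0:=X(0)=\frac1b-\frac1\tau+\frac1A-\frac1\ell$, we get

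$$\delta(z)\ge\frac{1-zX_0/\kappa_0}{1/\kappa_0+X_0}.$$

Since $1/\delta_*=1+1/A+A/(\rho_2-\tau)$, it suffices to prove

$$\text{(a)}\quad\frac1{\kappa_0}+\frac1b-\frac1\tau-\frac1\ell\le1+\frac A{\rho_2-\tau},\qquad\qquad\text{(b)}\quad\kappa_0\ge\frac43X_0.$$

*Case I.* Here $1<A\le2$ and $\rho_2-\tau<\theta_2<5$. Also $\kappa_0=(7-A)/R$, where, by (16),

$$R:=(1+7A/z_1)(1+7A/z_2)\le\bar R:=(3.13+0.71A)(1+0.316A).$$

Conditions (a) and (b) follow from $\bar R\le(7-A)(\frac87+\frac A5)$ and $\bar R\le\frac{21}4A$, respectively. The function $\bar R$ is convex and both right sides are concave, so it suffices to check the endpoints. At $A=1$, $\bar R<5.06$, and the right sides exceed $8$ and $5.2$. At $A=2$, $\bar R<7.43$, and they exceed $7.7$ and $10$.

*Case II.* Here $\rho_2-\tau\le\sqrt{28.5}-1<4.34$. By (8), $\kappa_0=\frac{z_1z_2}{z_2-z_1}(X(z_1)-X(z_2))$, and this expression increases with $z_1$ and $z_2$. Replacing them by $4$ and $24$ gives

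$$\kappa_0\ge\underline\kappa(m):=4.8\left(\frac{13+6m}{68+11m}-\frac{113+6m}{888+31m}\right).$$

On $[2,12]$, the derivative of the bracket is at least $265/200^2-1825/950^2>0$. Since $X_0=\frac67-\frac1m$, the following bounds hold.

| $m$ in | $[2,3]$ | $[3,4]$ | $[4,6]$ | $[6,12]$ |
|---|---|---|---|---|
| $\kappa_0\ge$ | $0.70$ | $0.83$ | $0.93$ | $1.08$ |
| $\frac43X_0\le$ | $0.699$ | $0.81$ | $0.921$ | $1.04$ |

This proves (b). For (a) it suffices that $1/\kappa_0\le0.372+0.23\tau+1/\tau$. If $m\le3$, then $\tau\le1.303$, and the right side exceeds $1.43>1/0.70$. If $m\ge3$, the right side is at least $0.372+2\sqrt{0.23}>1.33>1/0.83$.

*Case III.* Here $\rho_2-\tau\le\sqrt{9+4\pi^2}-3<4$, $\ \gamma\ge5/3$ and $X_0=\gamma/4$. Also

$$\kappa_0=\gamma\,\frac{z_1}{z_1+4}\,\frac{z_2}{z_2+4}\ge0.49\gamma>0.8.$$

This proves (b). The left side of (a) is at most $1.25+\tau/4=1+A/4$, which proves (a).

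*Part (3).* In Cases I and II, $zX$ is increasing and equals $\Lambda$ at $z_2$. So, for $z\ge z_2$,

$$\delta\le\Lambda-zX\le\kappa_1(z-z_2),\qquad \kappa_1\rho_2<0.152\sqrt{36.5}<1.$$

In Case III,

$$\delta=\frac{\kappa_1(z-z_1)(z-z_2)}{z+4+\gamma\Lambda}\le\frac{z-z_2}{\gamma+1/\kappa_1},\qquad \gamma+\frac1{\kappa_1}\ge\tau+\frac{58}\tau\ge\tau+\frac{z_2}{2\tau}\ge\rho_2.\qquad∎$$
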